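\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\n}{\mathbf n}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\av}[1]{\big\langle #1\big\rangle_{\mu}}

\begin{document}
\title{Heat asymptotics for rarefied gas flows of arbitrary size in an infinite layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hard-sphere gas fills the layer $\R^d\times(-1,1)$, $d=1,2$, between two diffusely reflecting plates at rest and at the same temperature. We determine the large-time behavior of every renormalized solution of the Boltzmann equation with finite relative entropy. No smallness, regularity or further a priori bound is assumed. Every such solution converges strongly to the wall Maxwellian. Up to a remainder that vanishes in $L^1$, its fluctuation is the heat flow of the initial density, with an error $o(t^{-d/4})$ in time-averaged $L^2$. If the initial density perturbation is integrable, the asymptotic profile is the heat kernel. The proof shows that a truncation of the solution obeys a linear Boltzmann equation, with an $L^1$ error bounded by the first power of the entropy dissipation.
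\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Walls remove momentum and heat from a gas in a channel, but they keep its mass. One therefore expects any disturbance to end as a density wave that diffuses along the channel, with a diffusivity given by the Poiseuille flow rate, cf.~\cite{Sone}. Chen, Duan and Zhang \cite{CDZ} began the study of this question for the nonlinear Boltzmann equation in an infinite layer. They constructed small global solutions, and asked for their convergence to the heat equation with two horizontal variables and for their decay with one. In this paper we treat both questions for arbitrarily large data, in the class of DiPerna--Lions solutions.

\subsection{The problem}
Let $d\in\{1,2\}$, $\Omega=\R^d\times(-1,1)$, $x=(\bar x,x_3)$ and $v\in\R^3$. We write $\bar v$ for the first $d$ components of $v$. If $d=1$, the component $v_2$ is ignored in $v\cdot\nabla_x$ and in $x+tv$. The equation is
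\begin{equation}\label{BE}
\T F:=\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
with the hard-sphere operator
\[
Q(F,G)=Q^+-Q^-=\int_{\R^3}\int_{\mathbb S^2}B\,(F'_*G'-F_*G)\dd\omega\dd v_*,\qquad
B=\frac{|v-v_*|}2,\qquad v',v'_*=\frac{v+v_*}2\pm B\omega .
\]
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and let $\n$ be the outer normal. The diffuse reflection condition on $\p\Omega$ is
\begin{equation}\label{BC}
F=\sigma\mu\quad\text{for }v\cdot\n<0,\qquad \sigma:=\sqrt{2\pi}\int_{v\cdot\n>0}F|v_3|\dd v .
\end{equation}
We measure the size of $F$ by its relative entropy,
\[
h(F)=\int_{\R^3}\Big(F\log\frac F\mu-F+\mu\Big)\dd v,\qquad H(F)=\int_\Omega h(F)\dd x,
\]
and its dissipation by
\begin{gather*}
\mathfrak d_F(v)=\iint B\big(\sqrt{F'F'_*}-\sqrt{FF_*}\big)^2\dd\omega\dd v_*,\qquad D(F)=\int\mathfrak d_F\dd v,\\
\mathcal D(t)=\int_\Omega D(F)\dd x+\int_{\p\Omega}\int_{v\cdot\n>0}\big(\sqrt F-\sqrt{\sigma\mu}\big)^2|v_3|\dd v\dd\bar x .
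\end{gather*}
The excess density and the flux, averaged across the layer, are
\[
(a,j)(t,\bar x)=\frac12\int_{-1}^1\int_{\R^3}(1,\bar v)(F-\mu)\dd v\dd x_3,\qquad a_0=a(0).
\]

\begin{definition}\label{def}
Let $F_0\ge0$ and $\mathcal H:=H(F_0)<\infty$. A \emph{renormalized solution} is a nonnegative function $F\in C([0,\infty);L^1_{\rm loc}(\overline\Omega\times\R^3))$ with $F(0)=F_0$ and the following properties.
\begin{enumerate}
\item $Q^\pm(F,F)/(1+F)\in L^1_{\rm loc}([0,\infty)\times\overline\Omega\times\R^3)$, and $\T\log(1+F)=Q(F,F)/(1+F)$ in distributions.
\item The traces of $F$ satisfy \eqref{BC}, with $\sigma<\infty$ a.e.
\item $\p_ta+\nabla_{\bar x}\cdot j=0$ in distributions.
\item For all $t\ge0$,
\begin{equation}\label{EI}
H(F(t))+\int_0^t\mathcal D(s)\dd s\le\mathcal H .
\end{equation}
\end{enumerate}
\end{definition}

By (1), $F$ is absolutely continuous along almost every characteristic, up to its endpoints, and has derivative $Q(F,F)$ there. The traces are the end values. The usual entropy inequality, with the Darroz\`es--Guiraud boundary term, implies \eqref{EI}, because $(y-z)\log(y/z)\ge4(\sqrt y-\sqrt z)^2$ and $z\log z-z+1\ge(\sqrt z-1)^2$.

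This is the class of DiPerna and Lions \cite{DL}, taken relative to a Maxwellian as in \cite{Linf} and with walls as in \cite{Mi,MSR}. Existence in bounded vessels is due to Mischler \cite{Mi}. One passes to the layer by exhaustion, since \eqref{EI} is uniform in the vessel and the compactness arguments are local in $x$. We do not repeat this construction. Our theorems concern every solution, however it was obtained.

The earlier work closest to ours is the following.
\begin{itemize}
\item \textbf{Small data with unbounded walls:} Building on the $L^2$--$L^\infty$ theory \cite{Guo,EGKM}, the paper \cite{CDZ} obtained global solutions for $d=1,2$ and an almost optimal decay rate for $d=2$. For $d=2$, Chen, Duan and Liu \cite{CDL} then proved convergence to the heat equation by spectral analysis. The half-space is treated in \cite{CCD}. The fluid counterpart is due to Kagei \cite{Ka}. All these results are perturbative.

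\item \textbf{Large data in bounded domains:} Compactness shows that renormalized solutions approach Maxwellians \cite{De,Lcomp,AN}. This gives no rate, and in an unbounded domain it does not follow mass that spreads to infinity.

\item \textbf{Rates for large data:} Desvillettes and Villani \cite{DV} obtained rates under uniform regularity, moment and positivity assumptions. Large amplitudes are allowed in \cite{DW} when an integral norm is small. For general data such bounds are unknown; see \cite{HJKLP} for a recent account. Renormalized solutions need not even be unique, according to the preprint \cite{OAI}.
\end{itemize}

\subsection{Main results}
Norms and other notation are collected in Section \ref{sec:not}. Let $Lg=-\mu^{-1}[Q(\mu,\mu g)+Q(\mu g,\mu)]$. Let $\Phi(x_3,v)$ solve the linearized Poiseuille problem, and let $\kappa$ be its flow rate:
\begin{equation}\label{Pois}
v_3\p_{x_3}\Phi+L\Phi=v_1,\qquad \Phi|_{v\cdot\n<0}=0,\qquad \kappa:=\frac12\int_{-1}^1\av{v_1\Phi}\dd x_3>0 .
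\end{equation}
Finite entropy places $F/\mu-1$ in $L^2+L^1$, but not in $L^2$. We separate the two parts by truncation:
\begin{equation}\label{fm}
F=\mu(1+f+m),\qquad f:=[F/\mu-1],\qquad [z]:=\max\{-\tfrac12,\min\{z,\tfrac12\}\}.
\end{equation}

\begin{theorem}\label{thm1}
Let $d\in\{1,2\}$ and $\mathcal H<\infty$. Let $F$ be any renormalized solution, and put $\varrho(t)=e^{\kappa t\Delta_{\bar x}}a_0$. Then
\begin{equation}\label{conv}
\lim_{t\to\infty}\Big(\big\|\sqrt{F(t)}-\sqrt\mu\big\|_{L^2(\Omega\times\R^3)}+\|m(t)\|_1\Big)=0 .
\end{equation}
There is a constant $C$, depending only on $\mathcal H$, such that
\begin{equation}\label{heat}
\frac{T^{d/4}}{T}\int_T^{2T}\|f(t)-\varrho(t)\|\dd t\le C\qquad\text{for all }T\ge2,
\end{equation}
and the left side tends to $0$ as $T\to\infty$. Moreover, for every $\chi\in C_c^\infty(\R^d)$,
\begin{equation}\label{clt}
\lim_{t\to\infty}\int_{\R^d}\big(a(t,\bar x)-\varrho(t,\bar x)\big)\chi(\bar x/\sqrt t)\dd\bar x=0 .
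\end{equation}
\end{theorem}

If the initial density is localized, we obtain the optimal rate and the profile. Let $\Gamma_t(\bar x)=(4\pi\kappa t)^{-d/2}e^{-|\bar x|^2/4\kappa t}$.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, assume also that $a_0\in L^p(\R^d)$ for some $1\le p\le2$. Then, for $T\ge2$,
\[
\frac1T\int_T^{2T}\|f(t)\|\dd t\le C\big(1+\|a_0\|_{L^p}\big)T^{-\frac d2(\frac1p-\frac12)} .
\]
If $p=1$ and $\bar a_0=\int a_0\dd\bar x$, then $\frac1T\int_T^{2T}\|f-\bar a_0\Gamma_t\|\dd t=o(T^{-d/4})$, and for every $R>0$
\begin{equation}\label{profile}
\lim_{T\to\infty}\frac1T\int_T^{2T}\int_{\Omega\cap\{|\bar x|\le R\sqrt t\}}\int_{\R^3}\big|F-(1+\bar a_0\Gamma_t)\mu\big|\dd v\dd x\dd t=0 .
\end{equation}
\end{theorem}

\begin{remark}
Since $\|\Gamma_t\|=c\,t^{-d/4}$, the rate for $p=1$ is attained by every solution with $\bar a_0\ne0$. Any two solutions with the same initial density have the same asymptotics, whether or not uniqueness holds.
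\end{remark}

\begin{remark}
The estimates \eqref{heat} and \eqref{profile} are averaged in time, whereas \eqref{conv} and \eqref{clt} are not. We claim no rate for $\|m(t)\|_1$, and we do not prove $H(F(t))\to0$. For small solutions with $d=2$, the results of \cite{CDZ,CDL} hold at each time and are not contained in ours.
\end{remark}

Both theorems come from the next one. It shows that a large solution departs from linear dynamics by only a finite total amount.

\begin{theorem}\label{thm3}
Let $F$ be as in Theorem \ref{thm1}, let $I\subset[0,\infty)$ be an interval of length one, and let $\delta=\int_I\mathcal D\dd t$. There are a function $b\in H^1(\R^d)$ with $|b|\le\frac12$ and $\|b\|_{L^2}\le C$, and a set $\B$ of characteristics, such that
\begin{align}
\|\nabla b\|_{L^2}^2+\int_{\R^d}|b|^{2+4/d}\dd\bar x+\int_I\|f-b\|^2\dd t&\le C\delta,\label{macro}\\
|\B|_w+\int_I\big\|\one_{\B^c}\T f+(1+b)Lf\big\|_1\dd t&\le C\delta,\label{lin}\\
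\int_{I\times\p\Omega}\Big(\big|\av{v_3f}\big|+\big|\av{v_3f^2}\big|\Big)\dd\bar x\dd t&\le C\delta .\label{wall}
\end{align}
The constant $C$ depends only on $\mathcal H$.
\end{theorem}

\subsection{Proof strategy}
The standard estimates for renormalized solutions \cite{BGL,GSR} bound the truncated collision term by $\sqrt\delta$. This need not be summable over time intervals, so the first power of $\delta$ in Theorem \ref{thm3} is essential. The obstacle is that the entropy bound allows small clouds of huge density. Inside a cloud the gas may be close to a local Maxwellian. Collisions then change $F$ quickly along a characteristic while dissipating little.

We therefore bound the shadows of the clouds, and not their mass. First, $D(F)$ controls the squared Hellinger distance from $F$ to some Maxwellian, with a universal constant (Lemma \ref{lem:M}). Hence, at a dense point with little dissipation, $F$ is large on half of a velocity cube. Second, by velocity averaging, the characteristics that meet such points exceed those on which $F$ is large by only a logarithmic factor in measure (Lemma \ref{lem:shadow}). This gives a recursion. To reach a level $\Lambda$, a characteristic must pay dissipation or meet a cloud of level $\Lambda^{1+\beta}$, with $\beta=1/100$. The entropy bound controls the highest levels, and the recursion closes.

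After the shadows are discarded, flights from wall to wall give a Poincar\'e inequality, and Theorem \ref{thm3} follows. Finally we test \eqref{lin} with a backward heat flow corrected by $\Phi$, as in the perturbed test function method of homogenization.

\subsection{Outline}
Section \ref{sec:pre} contains the estimates in velocity and the averaging lemma. Section \ref{sec:high} bounds the characteristics of high density. Theorem \ref{thm3} is proved in Section \ref{sec:macro}, and Theorems \ref{thm1} and \ref{thm2} in Section \ref{sec:time}.

\subsection{Notation}\label{sec:not}
We set $\jv=(1+|v|^2)^{1/2}$, $w=\jv^{-3}$, $\av g=\int g\mu\dd v$ and $k=d+1$. The norm and inner product of $L^2(\Omega\times\R^3;\mu\dd v\dd x)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The corresponding $L^1$ norm is $\|\cdot\|_1$. We put
\[
\nu_F(v)=2\pi\int|v-v_*|F_*\dd v_*,\qquad \nu=\nu_\mu\simeq\jv,\qquad \V=\{v:|v-(0,0,4)|\le1\}.
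\]
The characteristic $t\mapsto(t,x+tv,v)$ is labelled by $\gamma=(x,v)\in\R^k\times\R^3$, and $\mathrm d\gamma=\mathrm dx\dd v$. In terms of its crossing with a wall, $\mathrm d\gamma=|v_3|\dd t\dd\bar x\dd v$. For a set $\B$ of characteristics, $|\B|_w=\int_\B w\dd\gamma$ and $\one_\B(t,x,v)=\one_\B(x-tv,v)$. The constants in $\lesssim$ and $\simeq$ are absolute in Section \ref{sec:pre}. Afterwards they may depend on $\mathcal H$.

\section{Preliminary}\label{sec:pre}
In this section $F\ge0$ depends on $v$ only, $\int\jv F\dd v<\infty$, and $f,m$ are given by \eqref{fm}. Since $y-z=(\sqrt y-\sqrt z)^2+2\sqrt z(\sqrt y-\sqrt z)$,
\begin{equation}\label{Q}
|Q(F,F)|\le\mathfrak d_F+2\sqrt{\nu_FF\,\mathfrak d_F}.
\end{equation}
Young's inequality for $z\log z-z+1$ gives
\begin{equation}\label{young}
\av{f^2+|m|}\lesssim h(F),\qquad\int\jv|F-\mu|\dd v\lesssim\sqrt{h(F)}+h(F).
\end{equation}
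We use the classical properties of $L$, see \cite{CIP}. It is symmetric and nonnegative in $L^2(\mu\dd v)$, and its kernel is spanned by $1,v,|v|^2$. On the orthogonal complement of the kernel, $\av{gLg}\gtrsim\av{\nu g^2}$. Also
\[
\av{|Lg|}\lesssim\av{\nu|g|},\qquad\av{\nu^{-1}|Lg|^2}\lesssim\av{\nu g^2},\qquad\av{|Lg|^2}\lesssim\av{\nu^2g^2}.
\]
Finally, $|g|\le e^{s|v|^2}$ with $0\le s\le\frac14$ implies $|Lg|\lesssim\nu e^{s|v|^2}$.

\begin{lemma}\label{lem:Phi}
Problem \eqref{Pois} has a solution that is odd in $v_1$ and satisfies $|\Phi|\lesssim e^{|v|^2/100}$. Moreover $\kappa>0$.
\end{lemma}
\begin{proof}
We use the linear theory of \cite[Sections 3 and 4]{EGKM}. Let $0\le\zeta<\frac14$, and let $g$ satisfy $\iint g\mu=0$ and $\jv^5e^{\zeta|v|^2}\sqrt\mu\,g\in L^\infty$. Then $v_3\p_{x_3}\Phi+L\Phi=g$, with diffuse reflection for $\mu\Phi$, has a unique solution of zero mass, and this solution obeys the same weighted bound. Take $g=v_1$ and $\zeta=\frac14-\frac1{100}$. By uniqueness $\Phi$ is odd in $v_1$, so its incoming trace vanishes.

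Multiplying by $\Phi$ gives
\[
2\kappa=\int_{-1}^1\av{\Phi L\Phi}\dd x_3+\frac12\sum_{x_3=\pm1}\av{|v_3|\Phi^2}.
\]
If $\kappa=0$, then $v_3\p_{x_3}\Phi=v_1$ and $\Phi$ vanishes on both walls. This is impossible.
\end{proof}

The next inequality is linear in $D(F)$, and its constant does not depend on $F$. The analogous linear bound for the relative entropy is false \cite{BC}. The proof follows the compactness and spectral gap scheme of Bianchi and Egnell \cite{BE}.

\begin{lemma}\label{lem:M}
There is $c_0>0$ such that one can assign to each $F$ a function $M$, which is zero or a Maxwellian, with
\begin{equation}\label{M}
\int\nu_F\big(\sqrt F-\sqrt M\big)^2\dd v\lesssim D(F).
\end{equation}
We have $M\ne0$ exactly when $D(F)<c_0\int\nu_FF\dd v$. In that case $\nu_M\simeq\nu_F$ and $\int|F-M|\le10^{-5}\int M$.
\end{lemma}
\begin{proof}
If $D(F)\ge c_0\int\nu_FF$, take $M=0$. Translations, dilations and positive multiples of $F$ scale $D(F)$, $\int\nu_FF$ and the left side of \eqref{M} by a common factor. So we may normalize
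\[
\int F=1,\qquad\int vF=0,\qquad\int|v|F=1 .
\]
Then $\max\{|v|,1-|v|\}\le\nu_F/2\pi\le1+|v|$.

\emph{Step 1: compactness.} Let $F_n$ be normalized, with $D(F_n)\to0$. We show that a subsequence converges to a Maxwellian in $L^1(\jv\dd v)$. By \eqref{Q}, $Q(F_n,F_n)\to0$ in $L^1$.

Let $R\ge100$, $|v|\ge R$ and $|v_*|\le2$. A slab of width $s$ contains at most the fraction $s/|v-v_*|$ of the sphere with diameter $[v,v_*]$. Hence $|v'|,|v'_*|\ge R/10$ for at least half of the directions $\omega$. Put $\tau_n(R)=\int_{|v|\ge R}|v|F_n$. Using $\int_{|v_*|\le2}F_n\ge\frac12$ and $FF_*\le2(\sqrt{F'F'_*}-\sqrt{FF_*})^2+2F'F'_*$, we get
\begin{equation}\label{tail}
\tau_n(R)\lesssim D(F_n)+R^{-1}\tau_n(R/10)^2 .
\end{equation}
As $\tau_n\le1$, the sequence $\jv F_n$ is tight.

Next we iterate the gain term, as in \cite{Ab}. Since $F_n\le CQ^+(F_n,F_n)+|Q(F_n,F_n)|/\nu_{F_n}$ and $\int Q^+(F,G)=\int\nu_FG$,
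\[
F_n\le CQ^+\big(Q^+(F_n,F_n),F_n\big)+o_{L^1}(1).
\]
Here we used that $Q^+$ is symmetric. Carleman's representation \cite{Ca} reads
\[
Q^+(G,F)(v)=2\int\frac{F(u)}{|v-u|}\Big(\int_{v+(v-u)^\perp}G\dd S\Big)\dd u .
\]
By the slab property, almost every plane integral of $Q^+(F_n,F_n)$ is at most $2\pi$. Thus $\int_EF_n\lesssim|E|^{2/3}+o(1)$ uniformly in $E\subset\R^3$, and $(F_n)$ is equi-integrable.

It follows that $F_n^N=\min\{F_n,N\}\one_{|v|\le N}$ approximates $F_n$ in $L^1(\jv\dd v)$ as $N\to\infty$, uniformly in $n$. The gain term satisfies $\|Q^+(G,G)\|_{\dot H^1}\lesssim\|\jv^2G\|_{L^2}^2$, see \cite{Lcomp,BD}. For fixed $N$ the functions $Q^+(F^N_n,F^N_n)$ have a common compact support, so they are precompact in $L^1$. Therefore $Q^+(F_n,F_n)$ and $\nu_{F_n}F_n$ are precompact in $L^1$. The $\nu_{F_n}$ are equi-Lipschitz, so a subsequence of $F_n$ converges in $L^1(\jv\dd v)$ to some $F_\infty$. By Fatou's lemma $D(F_\infty)=0$. Applying \eqref{tail} twice shows that $F_\infty$ has finite energy. Hence it is a Maxwellian \cite{CIP}.

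\emph{Step 2: the linear bound.} Suppose that for no $c_0$ does \eqref{M} hold with a Maxwellian $M$ whenever $D(F)<c_0\int\nu_FF$. Then there are normalized $F_n$ with $D(F_n)\to0$ for which the left side of \eqref{M} exceeds $nD(F_n)$ for every Maxwellian. By Step 1 we may assume $F_n\to F_\infty$. The implicit function theorem gives Maxwellians $M_n\to F_\infty$ with
\[
\int\big(\sqrt{F_n}-\sqrt{M_n}\big)\sqrt{M_n}\,(1,v,|v|^2)\dd v=0 .
\]
After a convergent sequence of rescalings, $M_n=\mu$. Then $g=\sqrt{F_n/\mu}-1$ is orthogonal to $\ker L$, and $\av{\nu g^2}\to0$. For $F=F_n$,
\[
\sqrt{F'F'_*}-\sqrt{FF_*}=\sqrt{\mu\mu_*}\,\big(g'+g'_*-g-g_*+g'g'_*-gg_*\big).
\]
Hence $\sqrt{D(F_n)}\ge2\av{gLg}^{1/2}-C\av{\nu g^2}\gtrsim\av{\nu g^2}^{1/2}$, a contradiction.

For normalized $F$, \eqref{M} gives $\int\jv|F-M|\lesssim\sqrt{c_0}$. The last two assertions follow by decreasing $c_0$. The assignment can be made measurable: take $M=F$ if $D(F)=0$, and otherwise double the constant and choose $M$ from a countable dense family.
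\end{proof}

\begin{lemma}\label{lem:near}
There is $\eta>0$ with the following property. Let $|b|\le\eta$ and $X:=D(F)+\int_\V|f-b|^2\dd v\le\eta$. Then $0<M\lesssim\sqrt\mu$, $\nu_F\simeq\nu$, and
\[
\av{\nu|f-b|^2}+\av{\big|\one_{|f|<1/2}\,\mu^{-1}Q(F,F)+(1+b)Lf\big|}\lesssim X .
\]
\end{lemma}
\begin{proof}
For small $\eta$ we have $F\ge\mu/2$ on half of $\V$. So $\nu_F\gtrsim1$, $\int\nu_FF\gtrsim1$ and $M\ne0$. Put $s=\sqrt{1+b}$ and $g=\sqrt{F/\mu}$. Write $M=s^2\mu e^P$, where $P$ is a polynomial of degree at most two. Then
\[
\min\{|P|,1\}\lesssim\big|\sqrt{M/\mu}-g\big|+|f-b|,
\]
so $\int_\V\min\{P^2,1\}\lesssim X$ by \eqref{M}. On half of $\V$, $|P|$ is at least a fixed multiple of its largest coefficient. Hence the coefficients are $O(\sqrt X)$. This gives the first two claims and, by \eqref{M} again,
\[
\av{\nu|f-b|^2}\lesssim\av{\nu(g-s)^2}\lesssim X .
\]
Let $u=g^2-s^2=f-b+m$. Then
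\[
\mu^{-1}Q(F,F)=-s^2Lf-s^2Lm+\mu^{-1}Q(\mu u,\mu u).
\]
The last term has norm $\lesssim\av{\nu|u|}^2\lesssim X$ in $L^1(\mu\dd v)$. The function $m$ is supported in $\{|f|=\frac12\}$, and there $1+|m|\lesssim(g-s)^2$. Thus $\av{|Lm|}\lesssim X$, and
\[
\av{\one_{|f|=1/2}|Lf|}\le\av{\nu\one_{|f|=1/2}}^{1/2}\av{\nu^{-1}|L(f-b)|^2}^{1/2}\lesssim X .\qedhere
\]
\end{proof}

The last lemma combines the $H^{1/2}$ averaging estimate of \cite{GLPS} with the fact that $H^{1/2}(\R)$ fails to embed in $L^\infty$ only by a logarithm.

\begin{lemma}\label{lem:shadow}
Let $K\subset\R^3$ be a cube of side $r$ and center $u_K$. Let $E\subset\R^k\times K$ be a set of characteristics with $\mathsf e:=r^{-3}|E|<\infty$, and let
\[
Z=\Big\{(t,x)\in\R^{1+k}:\int_K\one_E(t,x,v)\dd v\ge r^3/2\Big\}.
\]
For every integer $N\ge0$ there is an open set $Z'$, empty if $N=0$, such that for all $v\in\R^3$
\[
|Z\setminus Z'|\lesssim2^{-N}r^{-1}\mathsf e^{1+1/k},\qquad
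\big|\{x:(t,x+tv)\in Z'\text{ for some }t\}\big|\lesssim N\Big(1+\frac{|v-u_K|}r\Big)\mathsf e .
\]
\end{lemma}
\begin{proof}
Assume $\mathsf e>0$. A Galilean change of frame and a dilation of time reduce the claim to $u_K=0$, $r=1$. Let $A(t,x)=\int_K\one_E(x-tv,v)\dd v$. Its Fourier transform in $x$ is $\hat A=\int_Ke^{-it\xi\cdot v}\hat\one_E(\xi,v)\dd v$. Plancherel's theorem in $t$ gives
\[
\int_\R\big(|\xi||\hat A|^2+|\xi|^{-1}|\p_t\hat A|^2\big)\dd t\lesssim\int_K|\hat\one_E(\xi,v)|^2\dd v .
\]
Let $\xi_i=2^ic\,\mathsf e^{-1/k}$. Split $A=A_0+\sum_{i=1}^NA_i+A_\infty$ according to $|\xi|\le\xi_0$, $\xi_{i-1}<|\xi|\le\xi_i$ and $|\xi|>\xi_N$. Since $\|A(t)\|_{L^2}^2\le\mathsf e$, we have $|A_0|\le\frac18$ for small $c$. Define $Z'=\{|\sum_{i=1}^NA_i|>\frac18\}$. Then $|A_\infty|\ge\frac14$ a.e.\ on $Z\setminus Z'$, and $\|A_\infty\|^2_{L^2_{t,x}}\lesssim\mathsf e/\xi_N$. This proves the first bound.

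Let $\mathsf e_i$ be the contribution of the $i$th annulus to $\|\one_E\|^2_{L^2}$. Then
\[
\int\sup_t|A_i(t,x+tv)|^2\dd x\le2\|A_i\|_{L^2_{t,x}}\|(\p_t+v\cdot\nabla_x)A_i\|_{L^2_{t,x}}\lesssim\jv\,\mathsf e_i .
\]
As $(\sum_{i=1}^N\sqrt{\mathsf e_i})^2\le N\mathsf e$, Chebyshev's inequality gives the second bound.
\end{proof}

\section{Estimate of the characteristics of high density}\label{sec:high}
In this section and the next, $F$, $I$ and $\delta$ are as in Theorem \ref{thm3}. Characteristics are restricted to $I\times\Omega$. Integrals with no indicated domain or measure are over $I\times\Omega\times\R^3$.

Call $(t,x)$ \emph{regular} if $D(F)+\int_\V f^2\dd v\le\eta$, so that Lemma \ref{lem:near} applies with $b=0$. Let $U$ be the set of the other points, and put
\[
S=\delta+|U| .
\]
By \eqref{EI} and \eqref{young}, $S\lesssim1$. The letters $\lambda,\Lambda$ denote powers of two, and $\ell=\log\lambda$. Let
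\[
E_\lambda=\{\gamma:F>\lambda w\text{ somewhere on }\gamma\},\qquad e_\lambda=|E_\lambda|_w .
\]

\begin{proposition}[\textbf{High-density characteristics}]\label{prop:high}
There is $\lambda_*$, depending only on $\mathcal H$, such that $e_\lambda\lesssim\lambda^{-1/20}S$ for all $\lambda\ge\lambda_*$.
\end{proposition}

This follows from a rough bound (Lemma \ref{lem:rough}) and an estimate of shadows (Lemma \ref{lem:remove}).

\subsection{Levels and a rough bound}
Let $M(t,x,\cdot)$ be given by Lemma \ref{lem:M}, and put $\mathfrak e=\mathfrak d_F+\nu_F(\sqrt F-\sqrt M)^2$. Then $\int\mathfrak e\lesssim\delta$, and $\nu_FF\le4\mathfrak e$ where $F>4M$. So \eqref{Q} yields
\begin{equation}\label{Q2}
|Q(F,F)|\lesssim\mathfrak e+\sqrt{\mathfrak e\,\nu_MF}\;\one_{F\le4M}.
\end{equation}

Suppose $M\neq0$ has density $\rho$, mean velocity $u$ and temperature $\theta$. Let $r\in2^{\mathbb Z}$ satisfy $r\le\sqrt\theta<2r$, and let $K$ be the dyadic cube of side $r$ that contains $u$. Put
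\[
V=V_K=\sup_K\jv,\qquad\epsilon_K=(r/V_K)^3\lesssim1 .
\]
Define the \emph{level} $\lambda$ of $(t,x)$ by $\lambda<10^{-5}M(u)V^3\le2\lambda$. Let $U_{\lambda,K}$ be the set of points with level $\lambda$ and cube $K$, and let $U_\lambda=\bigcup_KU_{\lambda,K}$. On $U_{\lambda,K}$ we have
\begin{equation}\label{par}
\rho\simeq\lambda\epsilon_K,\qquad M\lesssim\lambda w\,e^{-|v-u|^2/16r^2},\qquad\nu_M\lesssim\rho(r+|v-u|),\qquad\int\nu_MM\dd v\simeq\rho^2r .
\end{equation}
The second bound uses $\jv\lesssim V(1+|v-u|/r)$.

Since $M\ge e^{-3/2}M(u)$ on $K$, Lemma \ref{lem:M} gives $F\ge M(u)/10$ on three quarters of $K$. Also $\jv\ge V/16$ on three quarters of $K$. Therefore
\begin{equation}\label{core}
F\ge M(u)/10,\quad\jv\ge V/16\quad\text{and}\quad F>\lambda w\qquad\text{on half of }K .
\end{equation}
By Lemma \ref{lem:near}, regular points have bounded level. So $U_\lambda\subset U$ for large $\lambda$.

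We divide $E_\Lambda$ into three types. A characteristic is of type 1 if $F\le\Lambda w/2$ somewhere on it. Otherwise it is of type 2 if its duration is at least $\frac12$, and of type 3 if not. Denote the $w$-measures of these sets by $e^{(1)}_\Lambda,e^{(2)}_\Lambda,e^{(3)}_\Lambda$, and put $e^\circ_\Lambda=e^{(1)}_\Lambda+e^{(2)}_\Lambda$.

On a characteristic of type 1, $\Lambda w/2\le\int_\gamma|Q(F,F)|\one_{\Lambda w/2\le F\le\Lambda w}\dd t$. By \eqref{Q2}, for any set $\B$ of characteristics,
\begin{equation}\label{type1}
e^{(1)}_\Lambda\lesssim|\B|_w+\frac\delta\Lambda+\frac{\sqrt\delta}\Lambda\Big(\int\nu_M\min\{M,\Lambda w\}\one_{8M\ge\Lambda w}\one_{\B^c}\Big)^{1/2}.
\end{equation}
By \eqref{par}, only points of level $\lambda\ge c\Lambda$ contribute to this integral. Clearly also
\begin{equation}\label{type2}
e^{(2)}_\Lambda\le2\int w\,\one_{F>\Lambda w/2}.
\end{equation}

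\begin{lemma}\label{lem:rough}
For all large $\Lambda$,
\begin{equation}\label{type3}
e_\Lambda\lesssim\Lambda^{-1/2}\delta+\sum_{\lambda\ge c\Lambda}\ell\,e^\circ_\lambda
\qquad\text{and}\qquad e_\Lambda\lesssim\Lambda^{-1/3}.
\end{equation}
\end{lemma}
\begin{proof}
A characteristic of type 3 has an endpoint on a wall, and $F\ge\Lambda w/2$ there. If $F>4\sigma\mu$ at that endpoint, then the endpoint is outgoing and $w\lesssim\Lambda^{-1}(\sqrt F-\sqrt{\sigma\mu})^2$. If not, then $8\sigma\mu\ge\Lambda w$, so $\sigma\ge c\Lambda$ and $|v|^2\lesssim\log\sigma$. With $W_\lambda=\{(t,x)\in I\times\p\Omega:\sigma\ge\lambda\}$, we obtain
\[
e^{(3)}_\Lambda\lesssim\delta/\Lambda+\sum_{\lambda\ge c\Lambda}\ell\,|W_\lambda| .
\]
At a point of $W_\lambda$, consider the velocities $|v|\le1$ that are incoming if $t$ lies in the first half of $I$, and outgoing otherwise. Their characteristics last at least $\frac12$. Those with $F<\sigma\mu/4$ at the wall have measure $\lesssim\delta/\lambda$. The others belong to $E_{c\lambda}$ and are of type 1 or 2. Hence $|W_\lambda|\lesssim\delta/\lambda+e^\circ_{c\lambda}$, which proves the first bound.

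Next consider a point of large level $\lambda$. Where $M\ge w$, \eqref{par} gives $\jv\lesssim V\sqrt\ell$. Since $\nu_M\lesssim\rho(V+\jv)$,
\[
\int\nu_Mw\one_{M\ge w}\dd v\lesssim\rho\big(V\log(V\ell)+V\sqrt\ell\big)\lesssim\rho(V^2+\ell)\lesssim h(F).
\]
For the last step, note that on the set in \eqref{core} the mass of $F$ is $\gtrsim\rho$ and $\log(F/\mu)\gtrsim V^2+\ell$. Now \eqref{type1} with $\B=\emptyset$ gives $e^{(1)}_\Lambda\lesssim\Lambda^{-1/2}$. By \eqref{type2}, $e^{(2)}_\Lambda\lesssim\Lambda^{-1}\int F\one_{F>2\mu}\lesssim\Lambda^{-1}$. Inserting these in the first bound proves the second.
\end{proof}

\subsection{Shadows of the dense points}

\begin{lemma}\label{lem:remove}
For every large $\lambda$ there is a set $\B_\lambda$ of characteristics with $|\B_\lambda|_w\lesssim\ell^7e_\lambda$ such that
\begin{equation}\label{rem1}
\int_{U_\lambda\times\R^3}\nu_MM\lesssim\lambda^2e_\lambda^{4/3},\qquad
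\int_{U_\lambda\times\R^3}\nu_MM\,\one_{\B_\lambda^c}\lesssim e_\lambda^{4/3}.
\end{equation}
Moreover,
\begin{equation}\label{rem2}
\int_{U_\lambda\times\R^3}w\,\one_{M\ge w}\lesssim\ell^4S^{1/2}e_\lambda^{2/3}.
\end{equation}
\end{lemma}
\begin{proof}
Put $E_{\lambda,K}=E_\lambda\cap\{v\in K\}$ and $e_{\lambda,K}=V_K^{-3}|E_{\lambda,K}|\le e_\lambda$. Each $v$ lies in one dyadic cube of each side $r$, and $V_K\simeq\jv+r$ for that cube. Summing over $r$ gives
\begin{equation}\label{sums}
\sum_K\epsilon_K^{1/6}e_{\lambda,K}\lesssim e_\lambda,\qquad\sum_{\epsilon_K\ge\lambda^{-8}}e_{\lambda,K}\lesssim\ell\,e_\lambda .
\end{equation}
Apply Lemma \ref{lem:shadow} to $E_{\lambda,K}$, for which $\mathsf e=e_{\lambda,K}/\epsilon_K$. By \eqref{core}, $U_{\lambda,K}\subset Z$ up to a null set. Since $k\in\{2,3\}$ and $e_\lambda\lesssim1$,
\begin{equation}\label{vol}
\epsilon_K^2\,r\,|U_{\lambda,K}\setminus Z'|\lesssim2^{-N}\epsilon_K^{1/2}e_\lambda^{1/3}e_{\lambda,K}.
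\end{equation}
With $N=0$, this and \eqref{par}, \eqref{sums} prove the first bound in \eqref{rem1}.

Let $K^*=\{v:|v-u_K|\le\ell r,\ \jv\ge r/\lambda\}$. For large $\lambda$, at the points of $U_{\lambda,K}$,
\begin{equation}\label{Kstar}
\{M\ge w\}\subset K^*,\qquad\int_{\R^3\setminus K^*}\nu_MM\dd v\lesssim\lambda^{-2}\rho^2r,\qquad\int_{K^*}w\dd v\lesssim\ell^4\epsilon_K .
\end{equation}
Indeed, $M\ge w$ forces $|v-u|\lesssim r\sqrt\ell$ and $\jv^3\gtrsim V^3/\lambda$. The complement of $K^*$ consists of a Gaussian tail and a ball of radius at most $r/\lambda$; they contribute $\lesssim(e^{-c\ell^2}+\lambda^{-3})\rho^2r$. For the third bound, if $\ell r\le V/4$, then $\jv\ge V/2$ on $K^*$ and the integral is $\lesssim\ell^3\epsilon_K$. Otherwise $r/\lambda\le\jv\lesssim\ell r$ on $K^*$, and the integral is $\lesssim\ell\lesssim\ell^4\epsilon_K$.

Now take $N=2\log_2\lambda$ if $\epsilon_K\ge\lambda^{-8}$, and $N=0$ otherwise. Denote the resulting set $Z'$ by $Z'_K$. Let $\B_\lambda$ consist of the characteristics that, for some $K$, meet $Z'_K$ and have $v\in K^*$. By Lemma \ref{lem:shadow}, \eqref{Kstar} and \eqref{sums},
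\[
|\B_\lambda|_w\lesssim\sum_{\epsilon_K\ge\lambda^{-8}}\ell^2\,\frac{e_{\lambda,K}}{\epsilon_K}\,\ell^4\epsilon_K\lesssim\ell^7e_\lambda .
\]
A point of $U_{\lambda,K}\times\R^3$ outside $\B_\lambda$ has $v\notin K^*$ or $(t,x)\notin Z'_K$. In the first case we gain the factor $\lambda^{-2}$ from \eqref{Kstar}. In the second we gain it from \eqref{vol}, because $2^{-N}\epsilon_K^{1/2}\lesssim\lambda^{-2}\epsilon_K^{1/4}$. This proves the second bound in \eqref{rem1}.

Finally, $r\ge\epsilon_K^{1/3}$. So \eqref{vol} with $N=0$ and \eqref{sums} give $\sum_K\epsilon_K^2|U_{\lambda,K}|\lesssim e_\lambda^{4/3}$. By \eqref{Kstar}, the left side of \eqref{rem2} is $\lesssim\ell^4\sum_K\epsilon_K|U_{\lambda,K}|$. We conclude by the Cauchy--Schwarz inequality and $|U_\lambda|\le S$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}
Let $\beta=1/100$ and let $\Lambda$ be large. Use \eqref{type1} with $\B=\bigcup_{\lambda>\Lambda^{1+\beta}}\B_\lambda$. Apply the first bound of \eqref{rem1} to the levels $\lambda\le\Lambda^{1+\beta}$, and the second to the other levels. This gives
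\[
e^{(1)}_\Lambda\lesssim\frac S\Lambda+\sum_{\lambda>\Lambda^{1+\beta}}\ell^7e_\lambda+S^{1/2}\sum_{\lambda\ge c\Lambda}\lambda^\beta e_\lambda^{2/3}.
\]

The part of \eqref{type2} where $F\le4M$ is bounded by the last term, thanks to \eqref{rem2}. For the other part, fix $(t,x)$ and put
\[
P=\{v:F>\max\{4M,\Lambda w/2\}\},\qquad y=\int_Pw\dd v .
\]
Then $y\le8\Lambda^{-1}\int\mathfrak e\,\nu_F^{-1}\dd v$. A ball of radius $cy^{1/3}$ carries at most half of the measure $\one_Pw\dd v$, so $\nu_F\gtrsim\Lambda y^{4/3}$. Hence $\nu_F\gtrsim1$ if $y\ge\Lambda^{-1/2}$. The same lower bound holds at regular points. Therefore $\iint y\dd x\dd t\lesssim\delta/\Lambda+\Lambda^{-1/2}|U|$.

We insert these bounds for $e^\circ$ in \eqref{type3} and exchange the order of summation. For all large $\Lambda$,
\begin{equation}\label{rec}
e_\Lambda\lesssim\Lambda^{-1/3}S+\sum_{\lambda>c\Lambda^{1+\beta}}\ell^9e_\lambda+S^{1/2}\sum_{\lambda\ge c\Lambda}\lambda^{2\beta}e_\lambda^{2/3}.
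\end{equation}
We prove that $e_\lambda\lesssim S^p\lambda^{-s}$ for all large $\lambda$, successively for
\[
(p,s)=(0,\tfrac13),\quad(\tfrac12,\tfrac15),\quad(\tfrac56,\tfrac19),\quad(1,\tfrac1{20}).
\]
The first case is Lemma \ref{lem:rough}. Consecutive pairs $(p,s)$, $(p',s')$ satisfy $p'\le\frac12+\frac23p$ and $s'\le\frac23s-2\beta$. Since $S\lesssim1$, the bound for $(p,s)$ shows that the first and third terms of \eqref{rec} are $\lesssim S^{p'}\Lambda^{-s'}$. Put $Y=\sup_{\lambda\ge\Lambda_0}\lambda^{s'}e_\lambda$, which is finite by Lemma \ref{lem:rough}. For large $\Lambda_0$, \eqref{rec} gives
\[
Y\le CS^{p'}+CY\sup_{\Lambda\ge\Lambda_0}\Lambda^{-\beta s'}\log^9\Lambda,
\]
with $C$ independent of $\Lambda_0$. We absorb the last term by taking $\Lambda_0$ large, depending only on $\mathcal H$. The fourth pair is the proposition. \qed

\section{Macroscopic dissipation estimate and linearization}\label{sec:macro}
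In this section we prove that $S\lesssim\delta$ and deduce Theorem \ref{thm3}. Along almost every characteristic,
\begin{equation}\label{Tf}
\T f=\one_{|f|<1/2}\,\mu^{-1}Q(F,F).
\end{equation}

\subsection{A Poincar\'e inequality between the walls}
Put $\alpha=[\sigma-1]$ on $I\times\p\Omega$. Then
\begin{equation}\label{alpha}
f=\alpha\ \text{ for }v\cdot\n<0,\qquad|f-\alpha|\lesssim\big|\sqrt{F/\mu}-\sqrt\sigma\big|\ \text{ for }v\cdot\n>0 .
\end{equation}
Let $\operatorname{osc}_\gamma f$ be the oscillation of $f$ along $\gamma$, and let
\[
\mathcal O=\delta+\int_{|v|\le30}(\operatorname{osc}_\gamma f)^2\dd\gamma .
\]

\begin{lemma}\label{lem:poinc}
There is a function $b(\bar x)$ with $|b|\le\frac12$ and
\[
\|\nabla b\|_{L^2}^2+\int_{I\times\p\Omega}|\alpha-b|^2+\int_{I\times\Omega\times\V}|f-b|^2\lesssim\mathcal O .
\]
\end{lemma}
\begin{proof}
Call $z=(t,\bar x,1)$ and $z'=(t',\bar x',-1)$ \emph{linked} if $|t-t'|\ge\frac18$ and $|\bar x-\bar x'|\le2$. Consider the characteristics that join linked points, with $|v_2|\le1$ if $d=1$. They have $2\le|v_3|\le16$ and $|v|\le30$. The measure that $\mathrm d\gamma$ induces on their endpoints is comparable to $\mathrm dz\dd z'$. By \eqref{alpha},
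\begin{equation}\label{link}
\iint_{\rm linked}|\alpha(z)-\alpha(z')|^2\dd z\dd z'\lesssim\mathcal O .
\end{equation}
Take two points of the upper wall at horizontal distance at most one. The points linked to both have measure $\gtrsim1$. So \eqref{link} also holds for the integral over such pairs.

Let $b=\zeta*\int_I\alpha(t,\cdot,1)\dd t$, where $\zeta\ge0$ is a mollifier supported in the unit ball. Since $\int\zeta=1$ and $\int\nabla\zeta=0$, we get the bounds for $\nabla b$ and for $\alpha-b$ on the upper wall. The lower wall follows from \eqref{link} and $\|b(\cdot+y)-b\|_{L^2}\le|y|\|\nabla b\|_{L^2}$. Finally, a characteristic with $v\in\V$ has $v_3\ge3$. So it has an endpoint on a wall, within horizontal distance one of each of its points. Comparing $f$ with $\alpha$ at that endpoint gives the last bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
\emph{Step 1: $S\lesssim\delta$.} Let $\Lambda\ge\lambda_*$ be large, and let $\B=\bigcup_{\lambda>\Lambda}\B_\lambda$. The constants in this step do not depend on $\Lambda$. By Proposition \ref{prop:high} and Lemma \ref{lem:remove}, $|\B|_w\lesssim\Lambda^{-1/30}S$.

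At a point of level $\lambda\le\Lambda$, \eqref{par} gives
\[
\int\nu_M\min\{M,\mu\}\dd v\le\int\nu_MM^{1/3}\mu^{2/3}\dd v\lesssim\rho VM(u)^{1/3}\lesssim\Lambda^{4/3}.
\]
For the higher levels we use the second bound of \eqref{rem1} and $\sum_{\lambda>\Lambda}e_\lambda^{4/3}\lesssim S$. Since $F\le2\mu$ where $|f|<\frac12$, \eqref{Q2} yields
\begin{equation}\label{J}
J:=\int_{U\times\R^3}|\T f|\one_{\B^c}\,\mu\lesssim\delta+\Lambda^{2/3}\sqrt{\delta S}.
\end{equation}
At regular points with $|v|\le30$, \eqref{Q} and \eqref{Tf} give $|\T f|\lesssim\mathfrak d_F+\sqrt{\mathfrak d_F}$. The oscillation of $f$ is at most one. Hence, for $|v|\le30$,
\[
(\operatorname{osc}_\gamma f)^2\lesssim\int_\gamma\big(\mathfrak d_F+|\T f|\one_U\big)\dd t .
\]
We integrate this over $\B^c$ and use the trivial bound on $\B$. The result is
\begin{equation}\label{O}
\mathcal O\lesssim\delta+\Lambda^{2/3}\sqrt{\delta S}+\Lambda^{-1/30}S .
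\end{equation}
In particular $\mathcal O\lesssim1$. Lemma \ref{lem:poinc} and \eqref{young} then give $\|b\|_{L^2}\lesssim1$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\int_{\R^d}|b|^{2+4/d}\dd\bar x\lesssim\|b\|_{L^2}^{4/d}\|\nabla b\|^2_{L^2}\lesssim\mathcal O .
\end{equation}
At each point of $U$, one of $D(F)$, $\int_\V|f-b|^2\dd v$ and $|b|$ exceeds a fixed positive constant. Chebyshev's inequality therefore gives $S\lesssim\mathcal O$. We now fix $\Lambda$ so large that the last term of \eqref{O} can be absorbed. Then
\[
S+\mathcal O+J+|\B|_w\lesssim\delta .
\]

\emph{Step 2: the interior estimates.} Let $\tilde U$ be the set of points where the hypotheses of Lemma \ref{lem:near} fail with $b=b(\bar x)$. By Lemma \ref{lem:poinc} and \eqref{GN}, $|\tilde U|\lesssim\delta$ and $\iint X\dd x\dd t\lesssim\delta$. Write
\[
\one_{\B^c}\T f+(1+b)Lf=\one_{\B^c}\big(\T f+(1+b)Lf\big)+\one_\B(1+b)Lf .
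\]
Since $|Lf|\lesssim\nu$ and $\nu\mu\lesssim w$, the last term contributes $\lesssim|\B|_w$. Outside $\tilde U$ we integrate the estimate of Lemma \ref{lem:near}. On $\tilde U$ the terms $|f-b|^2$ and $Lf$ contribute $\lesssim|\tilde U|$. The term $\one_{\B^c}\T f$ contributes at most $J$ on $\tilde U\cap U$. On $\tilde U\setminus U$ we have $\av{|\T f|}\lesssim1$ by \eqref{Q}. This proves \eqref{macro} and \eqref{lin}.

\emph{Step 3: the walls.} By \eqref{alpha}, $\av{v\cdot\n\,f}=\int_{v\cdot\n>0}(f-\alpha)|v_3|\mu\dd v$. Suppose $|\alpha|\le\frac14$. Then $\alpha=\sigma-1$, and by \eqref{BC} this integral equals $-\int_{v\cdot\n>0}m|v_3|\mu\dd v$. In this case $|m|\mu\lesssim(\sqrt F-\sqrt{\sigma\mu})^2$. The set $\{|\alpha|>\frac14\}$ has measure $\lesssim\delta$ by Lemma \ref{lem:poinc} and \eqref{GN}. This bounds the first term of \eqref{wall}. The second follows from \eqref{alpha} and $f^2-\alpha^2=(f-\alpha)^2+2\alpha(f-\alpha)$. \qed

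\section{Time decay and convergence to the heat equation}\label{sec:time}
Apply Theorem \ref{thm3} on each interval $[n,n+1]$. This defines a function $b(t,\bar x)$ that is piecewise constant in time. Put
\[
\delta_n=\int_n^\infty\mathcal D\dd t,\qquad\mathcal N(t)=\|f(t)\|+\|m(t)\|_1 .
\]
Both quantities are $\lesssim1$, and $\delta_n\to0$. Below, $\nabla$ and $\Delta$ act on $\bar x$, and $\p^*\varphi=(\p_t\varphi,\nabla^2\varphi,\nabla\p_t\varphi)$.

\subsection{Dual estimate}

\begin{proposition}[\textbf{Approximate heat equation}]\label{prop:dual}
Let $T\ge2$. Let $\varphi\in L^\infty(0,2T;L^2(\R^d))$ satisfy, on $[0,2T]\times\R^d$,
\begin{equation}\label{test}
\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^\infty_tL^2}+\|\nabla\varphi\|_{L^{d+2}}+\|\p^*\varphi\|_{L^2}+T^{1/3}\|(\nabla\varphi,\p^*\varphi)\|_{L^\infty}\le1 .
\end{equation}
Then, for every integer $0\le n\le T$,
\begin{equation}\label{dual}
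\Big|\Big[\int a\varphi\dd\bar x\Big]_0^{2T}-\int_0^{2T}\!\!\int b\,(\p_t+\kappa\Delta)\varphi\dd\bar x\dd t\Big|
\lesssim\sqrt{\delta_n}+\frac1T+\mathcal N(n)+\mathcal N(2T)+o_n(T).
\end{equation}
Here $o_n(T)$ does not depend on $\varphi$, $o_0(T)=0$, and $o_n(T)\to0$ as $T\to\infty$ for fixed $n$.
\end{proposition}
\begin{proof}
Put $\phi_1=\Phi(x_3,v_1,v_2,-v_3)$ and $\phi_2=\Phi(x_3,v_2,v_1,-v_3)$. Then $v_i+v_3\p_{x_3}\phi_i-L\phi_i=0$. Each $\phi_i$ is odd in $v_i$ and vanishes for outgoing velocities. Since the error in \eqref{lin} is only in $L^1$, we truncate:
\[
\phi_i^T=\phi_i\one_{|v|^2\le16\log T},\qquad\mathfrak r_i=v_i+v_3\p_{x_3}\phi_i^T-L\phi_i^T .
\]
By Lemma \ref{lem:Phi} and the bounds for $L$,
\[
|\phi_i^T|+\jv^{-1}|v_3\p_{x_3}\phi_i^T|\lesssim T^{1/6},\qquad
\big\||\mathfrak r_i|+\nu|\phi_i-\phi^T_i|\big\|_{L^2(\mu\dd v\dd x_3)}\lesssim T^{-2}.
\]
Let $\psi=\varphi+\phi_i^T\p_i\varphi$, with repeated indices summed from $1$ to $d$. By \eqref{test}, $|\psi|\lesssim1$ and $|\T\psi|\lesssim\jv$.

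On each unit interval, integrate $\T(f\psi)$ along the characteristics outside $\B$ and use \eqref{lin}. On a characteristic in $\B$, the increment of $f\psi$ and $\int_\gamma f\T\psi\dd t$ are both $O(\jv)$. Their total contribution is thus $O(|\B|_w)$. The wall integrals converge, because the traces of $f$ are square integrable by Lemma \ref{lem:poinc} and \eqref{alpha}. On a wall, $\av{v_3f\phi_i^T}=0$, since $f=\alpha$ wherever $\phi_i^T\ne0$ and $\phi^T_i$ is odd in $v_i$. The remaining wall term $\varphi\av{v_3f}$ is bounded by \eqref{wall}. Summing over the intervals, we get
\begin{equation}\label{weak}
\big[(f,\psi)\big]_n^{2T}=\int_n^{2T}(f,\T\psi-L\psi)\dd t-\int_n^{2T}(bf,L\psi)\dd t+O(\delta_n).
\end{equation}

We have
\[
\T\psi-L\psi=\big(\p_t\varphi+v_l\phi_i^T\p_i\p_l\varphi+\phi_i^T\p_i\p_t\varphi\big)+\mathfrak r_i\p_i\varphi .
\]
The last term contributes $O(T^{-1})$. In the other terms we replace $f$ by $b$. By \eqref{macro} and \eqref{test} this costs $O(\sqrt{\delta_n})$. By oddness, $\av{\phi^T_i}=0$, and $\int_{-1}^1\av{v_l\phi_i^T}\dd x_3$ is $0$ for $i\ne l$ and $2\kappa+O(T^{-2})$ for $i=l$. So the first integral in \eqref{weak} equals
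\[
2\int_n^{2T}\!\!\int b\,(\p_t+\kappa\Delta)\varphi\dd\bar x\dd t+O\big(\sqrt{\delta_n}+T^{-1}\big).
\]
Since $\av{L\psi}=0$, we have $(bf,L\psi)=(b(f-b),L\phi_i^T\,\p_i\varphi)$. H\"older's inequality in $(t,\bar x)$, with exponents $2+4/d$, $2$ and $d+2$, shows that the second integral is $O(\sqrt{\delta_n})$. At each time,
\[
(f,\psi)(t)=2\int a(t)\varphi(t)\dd\bar x+O(\mathcal N(t)).
\]
This proves the required estimate on $[n,2T]$.

By \eqref{young}, $a$ and $j$ belong to $L^1+L^2$ on $[0,n]\times\R^d$. After a cutoff in $\bar x$, the continuity equation may therefore be tested with $\varphi$. The part of the left side of \eqref{dual} that comes from $[0,n]$ is then
\[
\int_0^n\!\!\int\big(a\,\p_t\varphi+j\cdot\nabla\varphi-b\,(\p_t+\kappa\Delta)\varphi\big)\dd\bar x\dd t .
\]
On this strip the derivatives of $\varphi$ are bounded in $L^2$, uniformly in $T$, and are $O(T^{-1/3})$ in $L^\infty$. Each of $a,j,b$ is the sum of an integrable function and a function with arbitrarily small $L^2$ norm. Hence this integral is $o_n(T)$.
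\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\emph{Step 1: the bound \eqref{heat}.} Let $\Theta(t,\bar x)$ vanish for $t\notin[T,2T]$ and satisfy $\|\Theta(t)\|_{L^2}\le T^{d/4-1}$. Put
\[
\varphi(t)=\int_t^{2T}e^{\kappa(s-t+1)\Delta}\Theta(s)\dd s,\qquad\text{so that}\qquad(\p_t+\kappa\Delta)\varphi=-e^{\kappa\Delta}\Theta .
\]
For $2\le p\le\infty$, the heat kernel bounds give
\[
\|\nabla^i\varphi(t)\|_{L^p}\lesssim T^{\frac d4-1}\int_0^T(1+s)^{-\frac i2-\frac d2(\frac12-\frac1p)}\dd s .
\]
As $d\le2$, we obtain $\|\varphi(t)\|_{L^\infty}+\|\nabla\varphi(t)\|_{L^2}\lesssim1$ and $\|\nabla\varphi(t)\|_{L^{d+2}}\lesssim T^{-1/(d+2)}$. Using the equation for $\varphi$, we also get $\|(\nabla\varphi,\p^*\varphi)\|_{L^\infty}\lesssim T^{-1/2}\log T$. The energy estimate gives $\|\p^*\varphi\|_{L^2}\lesssim\|\Theta\|_{L^2_{t,\bar x}}\le1$. So \eqref{test} holds up to a constant.

For this $\varphi$, the left side of \eqref{dual} is $|\iint(e^{\kappa\Delta}b(t)-\varrho(t+1))\Theta\dd\bar x\dd t|$. We take the supremum over $\Theta$. By \eqref{macro},
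\[
\int_T^{2T}\|f-e^{\kappa\Delta}b\|\dd t\lesssim\sqrt{T\delta_n}.
\]
Since $a_0\in L^1+L^2$, we have $\|\varrho(t+1)-\varrho(t)\|\lesssim1/t$. Therefore
\begin{equation}\label{final}
T^{\frac d4-1}\int_T^{2T}\|f-\varrho\|\dd t\lesssim\sqrt{\delta_n}+T^{-1/2}+\mathcal N(n)+\mathcal N(2T)+o_n(T).
\end{equation}
The choice $n=0$ proves \eqref{heat}.

\emph{Step 2: convergence to $\mu$.} We have $\|\varrho(t)\|\to0$, so \eqref{heat} gives $\liminf_{t\to\infty}\|f(t)\|=0$. Integrate $\T(f^2)$ as in the derivation of \eqref{weak}. By \eqref{lin}, \eqref{wall} and $(1+b)\av{fLf}\ge0$,
\[
\|f(t)\|^2\le\|f(s)\|^2+C\delta_n\qquad\text{for }n\le s\le t .
\]
Hence $\|f(t)\|\to0$. Let $N\ge3$. Where $F\le N\mu$ we have $|m|\le4Nf^2$. The set where $F>N\mu$ carries mass $\lesssim1/\log N$, by \eqref{EI}. Thus $\|m(t)\|_1\to0$, and so $\mathcal N(t)\to0$. Since $(\sqrt{F/\mu}-1)^2\lesssim f^2+|m|$, this proves \eqref{conv}.

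\emph{Step 3: the limits.} In \eqref{final}, let $T\to\infty$ and then $n\to\infty$. This shows that the left side of \eqref{heat} tends to zero. For \eqref{clt}, take
\[
\varphi(t)=e^{\kappa(2T-t)\Delta}\big(\chi(\cdot/\sqrt{2T})\big).
\]
Then $\|\nabla^i\varphi(t)\|_{L^p}\le C_\chi T^{\frac d{2p}-\frac i2}$, so \eqref{test} holds up to a constant. The left side of \eqref{dual} is now the absolute value of the integral in \eqref{clt} at time $2T$. The same double limit completes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}}
The first estimate follows from \eqref{heat} and $\|\varrho(t)\|\lesssim t^{-\frac d2(\frac1p-\frac12)}\|a_0\|_{L^p}$. If $a_0\in L^1$, then $t^{d/4}\|\varrho(t)-\bar a_0\Gamma_t\|\to0$. Together with Theorem \ref{thm1} this gives the second assertion. By the Cauchy--Schwarz inequality, the inner integral in \eqref{profile} is at most
\[
\|m(t)\|_1+CR^{d/2}t^{d/4}\|f(t)-\bar a_0\Gamma_t\| .
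\]
The mean of this quantity over $[T,2T]$ tends to zero. \qed

\end{document}
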